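# The Price of Diversity in Near Neighbor Search

Claude

*Autonomous unpublished manuscript*

## Abstract

In $k$-diverse near neighbor search, every data point has a color, and a query asks for $k$ approximate near neighbors of different colors. Chen et al. recently solved this problem with $O(k\log k)$ calls to ordinary near neighbor structures. In Euclidean spaces this takes time about $k^{1-1/c^2}n^{1/c^2}$, where $c$ is the approximation factor. The same product appears without colors, where Ahle, Aumüller and Pagh [SODA 2017] asked whether it can be replaced by a sum.

We answer their question up to logarithmic factors. For every $c>1$ and every $k$, we report $k$ approximate near neighbors in time $O(dn^{\rho+\varepsilon}+dk\log^2n)$ with space $O(dn^{1+\rho+\varepsilon})$, where
$$\rho=\frac{3c^2-1}{4c^4-3c^2+1}<\frac1{c^2}.$$
When run to completion, the query reports every point of the query ball.

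We then show that for $c$ close to $1$, no such bound holds with colors, either in the indexability model or for search trees. In these models diversity has a polynomial cost.

Finally, we determine the optimal trade-off between space and calls for adaptive randomized bucketing in general metrics. For such reductions, this settles both questions left open by Chen et al.

## 1 Introduction

In the $c$-approximate near neighbor ($c$-ANN) problem, we preprocess a set $P$ of $n$ points and a radius $r$. A query $q$ that has a data point within distance $r$ must receive a point within distance $cr$. In Euclidean spaces, locality sensitive hashing (LSH) achieves query exponent $1/c^2$ [IM98, AI08], which is optimal for data-independent LSH [OWZ14]. Data-dependent hashing achieves $1/(2c^2-1)$ [AR15].

Retrieval systems usually need many answers, often from different sellers or documents. This leads to the following problems.

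**Definition 1.1 ($k$-diverse $c$-ANN [AIK+25, CNX+26]).** Each point of $P$ has a color. Whenever $B(q,r)$ contains $k$ different colors, the query must return $k$ points of $B(q,cr)$ with different colors. The case in which all colors are distinct is called *top-$k$ search*.

**Definition 1.2 (Range reporting).** The query must return all of $P\cap B(q,r)$. Its running time is measured against $t=|P\cap B(q,cr)|$.

Abbar et al. [AAI+13] and Anand et al. [AIK+25] built diversity into LSH tables and proximity graphs. Chen et al. [CNX+26] instead sample colors into $O(k\log k)$ buckets and search each bucket as a black box, with space overhead $O(\log k)$. They ask whether either overhead can be reduced.

Their Euclidean query time is roughly $k(n/k)^{1/c^2}$, the cost of $k$ separate searches. Ahle, Aumüller and Pagh [AAP17] obtained the analogous bound $t(n/t)^{\rho}$ for range reporting from an LSH family with exponent $\rho$. They come close to $n^\rho+t$ in some regimes by multi-probing, and leave that bound open in general.

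Additive time is known at a higher price. The extreme points of the trade-off in [ALRW17] give it with exponent $2/c^2-1/c^4$. For $c=1+\eta$ this is $1-\Theta(\eta^2)$, whereas one neighbor costs only $1-\Theta(\eta)$. Storing the neighbors of each data point also avoids repeated searches, but guarantees only approximation $3$, even given the exact nearest neighbor [GJP20]. We therefore ask:

> *Can $k$ neighbors be found for the price of one LSH query plus the output, and does the answer change when they must be diverse?*

### 1.1 Our Results

Throughout, $\rho=\rho(c)$ is the exponent in the abstract. It satisfies
$$\frac1{c^2}-\rho=\frac{(c^2-1)^2}{c^2(4c^4-3c^2+1)}>0 .$$

**Theorem 1.3 (Informal statement of Theorem 2.3).** For every $c>1$, Euclidean top-$k$ search takes time $\tilde O(d(n^{\rho+\varepsilon}+k))$ and range reporting takes time $\tilde O(d(n^{\rho+\varepsilon}+t))$. One structure of size $O(dn^{1+\rho+\varepsilon})$ serves all $k$.

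The same bounds hold in Hamming space with $c$ in place of $c^2$. They also hold when diversity means large pairwise Euclidean distance. For that problem, [CNX+26] need time about $k^{1+1/c^2}n^{1/c^2}$.

Arbitrary colors behave differently.

**Theorem 1.4 (Informal statement of Theorem 3.3).** Fix a polynomial space bound and let $c=1+\eta$ with $\eta$ small. For some $k\ge n^{1-O(\eta^2\log(1/\eta))}$, Euclidean $k$-diverse $c$-ANN requires time $k\cdot n^{\Omega(\eta^2)}$ in any search tree. It also requires $\Omega(k)$ block reads in any indexing scheme, even with blocks of size $n^{\Theta(\eta^2)}$.

Thus the search term in an additive bound can be $n^{1-\Omega(\eta)}$ without colors, but in these models it must be $n^{1-\tilde O(\eta^2)}$ with colors. Our last result concerns general metrics.

**Theorem 1.5 (Informal statement of Theorem 4.2).** For adaptive randomized bucketing with space overhead $s$ and $hk$ calls, the optimal trade-off is $\log\binom{s+h}{s}=\Theta(\log k)$.

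In particular, neither logarithm in [CNX+26] can be improved while the other is kept. Making $O(k)$ calls requires space overhead $k^{\Omega(1)}$.

| Reference | Problem | Query time |
|---|---|---|
| [AAP17] | range reporting | $t^{1-1/c^2}n^{1/c^2}$ |
| Theorem 2.3 | range reporting | $n^\rho+t$ |
| [CNX+26] | top-$k$ and $k$-diverse | $k^{1-1/c^2}n^{1/c^2}$ |
| Theorem 2.3 | top-$k$ | $n^\rho+k$ |
| [CNX+26] | Euclidean diversity | $k^{1+1/c^2}n^{1/c^2}$ |
| Corollary 2.4 | Euclidean diversity | $n^\rho+k$ |

*Table 1: Euclidean bounds, omitting $d$, logarithms and arbitrarily small constants in exponents.*

### 1.2 Technical Novelties

**Cancelling duplicates by hashing in reverse.** A scheme that finds a point at distance $r$ once will find closer points many times. We describe this bias by a slope, which adds up along a sequence of Gaussian filters. Negating the query gives a filter of negative slope.

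The clustering of Andoni and Razenshteyn [AR15] ensures that almost all points in the core of a node lie at one known distance from $q$. The query hashes forward when that distance is too large. When it is too small, the query hashes in reverse until the total slope returns to zero. Reverse steps are expensive, but the slope never becomes negative, so they can be charged to forward steps.

Negated filters, and flat collision probabilities for range reporting, appear in [ACPS18]. The new ingredients are the choice of sign at each node and its amortized analysis.

**Colors with few witnesses.** A block can be useful to many queries by collecting colors that share a reason for being near. This favors colors with many near points. We build an instance in which most of the answer consists of colors with few near points. Any large constant number of such colors behave almost independently, so no block collects many of them. The embedding of sets follows [AIP06].

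**Counting against adaptive schemes.** We show that few buckets cannot cover almost all points while avoiding a random set of $k/2$ points. The proof uses a random separating family, as in [HW07]. Related trade-offs occur in dynamization [BS80] and, for exact covers, in broadcast encryption [LS98].

### 1.3 Notations

Balls $B(q,r)$ are closed, and $r$ is known during preprocessing. We use the real RAM with Gaussian sampling, and take $n$ sufficiently large. Probabilities refer to a fixed query. The notation $\tilde O$ hides powers of $\log n$. Other notation is local to each section and its appendix.

## 2 Randomized Algorithm with Additive Query Time

Scale so that $r=1$, and fix a small constant $0<\delta\le\min\{1/20,(c^2-1)/10\}$. Constants in $O(\delta)$ depend only on $c$. All other hidden constants may also depend on $\delta$. The proofs are in Appendix A.

### 2.1 Data Structure Construction

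We first reduce to bounded diameter without copying any point. This is a form of consistent hashing [CJK+22, FJL+25].

**Lemma 2.1.** There are a constant $Z=Z(\delta)\ge2$ and a random partition of $P$, computable in time $\tilde O(dn)$, for which the following holds with probability $1-o(1)$. Every part has diameter at most $Z-1$. In time $\tilde O(dn^{3\delta})$ the query lists at most $n^{3\delta}$ parts that cover $P\cap B(q,1)$ and lie in $B(q,Z)$.

Set
$$\beta=\frac{\delta^2}{2Z^2},\quad H=\Big\lceil\frac{2Z^4}{\beta^2}\Big\rceil,\quad K=\Big\lceil\frac{H+1}{\delta}\Big\rceil,\quad a=\frac{\ln n}{K},\quad \theta=\sqrt{2a}.$$
Note that $H$ and $K$ are constants.

A *shell* is a triple $(X,o,R)$ with $R>0$ and
$$R^2-1/\ln n\le\|p-o\|^2\le R^2\quad\text{for all }p\in X.$$
By rounding squared distances up, any subset of $B(o,Z)$ splits into $O(\log n)$ shells centered at $o$.

A point $p$ of a shell is *typical* for $q$ if $|\langle q-o,p-o\rangle|\le\delta$. A set $Y\subseteq X$ is *balanced* if, for every $q\in B(o,Z)$, all but $e^{-a}|Y|$ of its points are typical. The next lemma adapts the clustering of [AR15].

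**Lemma 2.2.** A shell $(X,o,R)$ with $R\le Z$ can be partitioned, in time $\tilde O(de^a|X|)$, into a *core* $Y$ and $\tilde O(e^a)$ shells $(X',o',R')$ with
$$o'\in\mathrm{conv}(X\cup\{o\}),\qquad R'^2\le R^2-\beta^2/(2Z^2).$$
The core is balanced with probability at least $1-n^{-10}$.

Let $I=[\theta,\theta+1/\theta]$, let $\pi_0=\Pr[N(0,1)\in I]=\Theta(e^{-a}/\theta)$, and let $T=\lceil1/\pi_0\rceil$. A *filter* is a standard Gaussian vector $g$. A vector $y$ with $\|y\|\le1$ *passes* it if
$$\langle g,y\rangle+\sqrt{1-\|y\|^2}\,\xi\in I,$$
where $\xi$ is a fresh standard Gaussian.

We now define a random *forest*, each node of which is a shell with a level. To form the roots, we center each part of Lemma 2.1 at one of its points and split it into shells of level $0$. We abort if some point is farther than $Z-1$ from its center. Each nonempty node $(X,o,R)$ is processed as follows.

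1. Apply Lemma 2.2 and store the core $Y$ in random order. The remaining shells become *cluster children* of the same level.
2. If the level is less than $K$, draw $T$ filters. The $i$-th *hash child* consists of the points $p\in Y$ for which $(p-o)/R$ passes filter $i$. It keeps $o$ and $R$, and its level is one higher.

A downward path has at most $K$ hash edges and, by Lemma 2.2, at most $H$ cluster edges.

We build $L=\lceil C_1W\ln n\rceil$ independent forests on the same partition, where $W=n^{\rho+C_0\delta}$. Here $C_0=C_0(c)$ and $C_1=C_1(c,\delta)$ are large constants.

### 2.2 The Query Algorithm

A *run* searches one forest for points at squared distance about $u_0$. It carries a slope $D$ and a weight $w$. At a node, put
$$s=R^2+\|q-o\|^2,$$
which is approximately the squared distance from $q$ to a typical point. Define
$$\phi(x)=\frac{1-x}{1+x},\qquad f(x)=\frac{e^{-a\phi(x)}}{\theta}.$$
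For a real parameter $\lambda$, define
$$\alpha=\lambda(s-u_0),\qquad \Delta=\frac{\lambda}{(1+\alpha)^2}.$$

**Algorithm 1: $\mathrm{Visit}(v,D,w)$**

1. Call $\mathrm{Visit}(v',D,w)$ on every cluster child $v'$ of $v$.
2. If $v$ has level $K$, mark its core as a *leaf core* with probability $w/W$, and return.
3. Take the first case that applies.
   - *Forward:* if $s>c^2-3\delta$, set $\lambda=(1-\delta)/s$.
   - *Reverse:* if $s<u_0+3\delta$ and $D>0$, set $\lambda=-(1-4\delta)$. If this gives $D+\Delta<0$, move $\lambda$ toward $0$ until $D+\Delta=0$, and call the step *short*.
   - *Stop:* mark the core as a *stop core* with probability $w/W$, and return.
4. Find the first filter of $v$ passed by $2\lambda R(q-o)$. If there is one and its hash child $v'$ is nonempty, call $\mathrm{Visit}(v',D+\Delta,w/f(\alpha))$.

The query performs one run for every forest and every multiple $u_0\in[0,1]$ of $1/\ln n$. A run calls $\mathrm{Visit}(v,0,1)$ on the roots of all listed parts.

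The query then scans the marked leaf cores, followed by the marked stop cores one at a time. It outputs each point of $B(q,c)$ the first time it sees it.

**Theorem 2.3.** Fix $c>1$ and $\varepsilon>0$. For $n$ points in $\mathbb R^d$ and a radius $r$, there is a data structure with expected space and preprocessing time $O(dn^{1+\rho+\varepsilon})$ such that, for each $q$, with probability at least $0.99$:

1. The query outputs a sequence of distinct points of $P\cap B(q,cr)$ that includes all of $P\cap B(q,r)$.
2. For every $k\ge1$, within time $O(dn^{\rho+\varepsilon}+dk\log^2n)$ it has either output $k$ points or finished.

**Corollary 2.4.** The following hold with the same space bound.

1. If every color has at most $M$ points in $B(q,cr)$, then $k$-diverse $c$-ANN takes time $O(dn^{\rho+\varepsilon}+dkM\log^2n)$.
2. Let $\sigma>0$ be given in advance. If $B(q,r)$ contains $k\ge2$ data points at pairwise distances at least $\sigma$, then we find $k$ points of $B(q,cr)$ at pairwise distances $\Omega_{c,\varepsilon}(\sigma)$ in time $O(dn^{\rho+\varepsilon}+dk\log^2n)$.
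3. If memory is read in blocks of $\mathsf B$ points, then a top-$k$ query obtains its answer from $O(n^{\rho+\varepsilon}+(k/\mathsf B)\log^2n)$ blocks.

## 3 Lower Bound for Diverse Search in Euclidean Spaces

We use two models. The first allows arbitrary adaptivity and charges for blocks. The second charges for single steps and restricts adaptivity.

**Definition 3.1 (Indexing scheme [HKM+02, GJP20]).** The structure is a collection of blocks, each holding at most $\mathsf B$ data points, chosen with unlimited computation. A query pays for the fewest blocks that together contain a valid answer.

**Definition 3.2 (Search tree).** The structure is a binary tree of depth at most $\Lambda=n^{o(1)}$. Each node has a label of at most $\Lambda$ bits, and each leaf holds a data point. All of these may depend arbitrarily on the dataset.

A query reaches the root. Whether it reaches a given child of a reached node is decided from $q$ and from the labels and turns on the path to that child. The deciding rule is arbitrary and may use shared randomness, but it is independent of the dataset. The answer must come from reached leaves. The query time is the maximum, over $q$, of the expected number of reached nodes.

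Up to a logarithmic factor in time, search trees include the list-of-points structures of [ALRW17]. The labels also allow data-dependent centers, as in Section 2. The model does not let one branch be abandoned because of what another branch found.

**Theorem 3.3.** Fix $C\ge1$. For every sufficiently small $\eta>0$ there are $\gamma=\Theta(\eta^2)$ and $\kappa=O(\eta^2\log(1/\eta))$ with the following property. For infinitely many $n$ and some $k\ge n^{1-\kappa}$, solving $k$-diverse $(1+\eta)$-ANN in Euclidean dimension $O_\eta(\log n)$ with probability $0.99$ requires

1. $\Omega_\eta(k)$ block reads in every indexing scheme with at most $n^C$ blocks of size $\mathsf B\le n^\gamma$;
2. query time at least $kn^\gamma$ in every search tree with at most $n^C$ nodes.

The proof is in Appendix B.

For small $\eta$ and $\varepsilon$ we have $\rho+\varepsilon\le1-\eta\le1-\kappa-\gamma$. So at the same $c$, $k$ and $\mathsf B$, Corollary 2.4 solves top-$k$ search with $O((k/\mathsf B)\log^2n)$ reads from at most $n^2$ blocks. This separates the two problems by a polynomial factor. For comparison, the $\Omega(k)$ bounds of [GJP20] for top-$k$ search need either $\ell_\infty$ or $c<1+1/(4k)$.

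**Remark.** The value of $\kappa$ is optimal up to its logarithm. Let $M=n^{c_0\eta^2}$ for a small constant $c_0$. Cut each color class larger than $M$ into chunks of at most $M$ points, and search all $O(n/M)$ chunks. Apply the color sampling of [CNX+26] to the remaining colors at rate $1/\max\{k,n/M\}$. With high probability every bucket has $\tilde O(M)$ points. The polynomial-space structures of [IM98, KOR00] then give query time $\tilde O(d(n/M+k))$ in total space $O(dn^2)$.

## 4 Optimal Bucketing in General Metric Spaces

**Definition 4.1.** For positive integers $s$ and $h$, an *$(s,h)$-scheme* chooses a random family $\mathcal F$ of subsets of $P$ with total size at most $sn$. A query adaptively makes at most $hk$ calls. A call on $F\in\mathcal F$ returns a $c$-approximate nearest point of $F$ and its distance to $q$. The scheme knows the colors, learns distances only through calls, and outputs only returned points.

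This model captures the sampling and segment tree schemes of [CNX+26].

**Theorem 4.2.** Let $c\ge1$, let $k$ be sufficiently large, and let $n\ge k^2$.

1. If $\binom{s+h}{s}\le k^{1/13}$, then no $(s,h)$-scheme solves $k$-diverse $c$-ANN with probability $1/2$. This holds even for distinct colors and exact calls. For $c<3$, it holds even if the scheme knows all distances within $P$.
2. If $\binom{s+h}{s}\ge k$, then an $(O(s),O(h))$-scheme solves the problem with probability $0.99$.

The proof is in Appendix C.

## 5 Conclusion

Reporting many Euclidean neighbors costs no more than one classical LSH query plus the output, up to logarithmic factors. For $c$ near $1$, requiring different colors rules this out in both of our models.

Two gaps remain. Our exponent is larger than the single-neighbor exponent $1/(2c^2-1)$, so for small $k$ color sampling on top of [AR15] is still faster. We do not know whether that exponent admits additive reporting for every $c>1$. Also, our lower bounds hold in the stated models and are not cell-probe bounds.

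## A Missing Proofs in Section 2

**Proof of Lemma 2.1.** By the Johnson–Lindenstrauss lemma, a random linear map $G$ into dimension $d'=O(\log n)$ satisfies
$$\tfrac12\|x-y\|\le\|Gx-Gy\|\le\|x-y\|$$
on $P\cup\{q\}$ with probability $1-1/n$. Partition $GP$ by a randomly shifted grid of side $A/\sqrt{\ln n}$, where $A$ is a constant. The query lists the cubes within distance $1$ of $Gq$. Cubes have diameter $O(A)$, so the geometric claims hold with $Z=O(A)$.

Put $\mu=\delta\ln n$. The number of listed cubes is at most
$$e^\mu\sum_{\text{cubes }S}e^{-\mu\,\mathrm{dist}(Gq,S)^2}.$$
The sum is a product of $d'$ independent factors, one per coordinate. Integrating over the shift shows that each factor has mean $1+\sqrt{\pi/\delta}/A$. For large $A$ the expected count is therefore at most $n^{2\delta}$, and Markov's inequality gives the bound.

To list the cubes, fix one coordinate at a time. Every partial choice of squared distance at most $1$ extends to a listed cube. ∎

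**Proof of Lemma 2.2.** Call $p,p'$ *adjacent* if $\langle p-o,p'-o\rangle\ge\beta$, allowing $p=p'$. Put $\tau=e^{-a}\beta/(4Z^2)$ and start with $Y=X$.

In each round, draw $\lceil12\ln n/\tau\rceil$ independent uniform pivots from $Y$. Remove each point adjacent to a pivot, and assign it to the first such pivot. Stop when $Y$ is empty or a round has removed at most half of it. There are $O(\log n)$ rounds.

For a pivot $z$, let $o'=o+(\beta/Z^2)(z-o)$. Every point assigned to $z$ satisfies
$$\|p-o'\|^2\le R^2-2\beta^2/Z^2+\beta^2/Z^2 .$$
Split these points into shells around $o'$. Rounding adds at most $1/\ln n\le\beta^2/(2Z^2)$, which gives the bound on $R'$.

With probability at least $1-n^{-10}$, every round removes all points that are adjacent to at least a $\tau$ fraction of the current set. Assume this holds. Let $Y_0$ be the set at the start of the last round, and suppose the final set $Y$ is not balanced.

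Then for some $v=\pm(q-o)$, a set $U\subseteq Y$ of size at least $e^{-a}|Y_0|/4$ satisfies $\langle v,p-o\rangle>\delta$. The mean of $p-o$ over $U$ has norm at least $\delta/Z$. Hence the mean of $\langle p-o,p'-o\rangle$ over $U^2$ is at least $2\beta$. Each term is at most $Z^2$, so at least a $\beta/Z^2$ fraction of the pairs are adjacent. Some $p\in U$ is then adjacent to at least $\tau|Y_0|$ points, and would have been removed. ∎

From now on, fix a partition for which Lemma 2.1 holds. Centers stay in the convex hull of their part, so $\|q-o\|\le Z$ at every visited node. For a point $p$ of the node, write $u=\|q-p\|^2$. The shell condition gives
$$\big|\,2\langle q-o,p-o\rangle-(s-u)\,\big|\le1/\ln n.\tag{1}$$

We begin with the effect of one hash step.

**Lemma A.1.** Consider a hash step and a point $p$ of the core. Conditioned on the history before the filters of this node are drawn, the probability that the query enters a hash child containing $p$ is

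1. $\Omega(f(\alpha))$, if $|u-u_0|\le1/\ln n$;
2. $O\big(f(\alpha)e^{2a\Delta(u_0-u)}\big)$, always;
3. $O(e^{-a(1-4\delta)})$, if $p$ is typical.

*Proof.* A forward step has $s\ge1\ge u_0$, and a reverse step has $s\le u_0+3\delta\le1+3\delta$. In both cases
$$|\lambda|\le1,\qquad|\lambda|s\le1-\delta,\qquad-3\delta\le\alpha\le1-\delta .$$
Since $2R\|q-o\|\le s$, the vector $2\lambda R(q-o)$ has norm at most $1-\delta$.

On one filter, the values tested for $q$ and $p$ are jointly standard Gaussian with correlation $x=2\lambda\langle q-o,p-o\rangle$, where $|x|\le1-\delta$. Their density on $I^2$ is $\Theta(e^{-\theta^2/(1+x)})$. Given that $q$ passes, $p$ therefore passes with probability
$$\Theta\big(\theta^{-2}e^{-2a/(1+x)}/\pi_0\big)=\Theta(f(x)).$$
The filters are independent, and $q$ passes some filter with probability at least $1-1/e$. So the probability in the lemma is $\Theta(f(x))$.

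By (1), $x-\alpha=\lambda(u_0-u)\pm1/\ln n$. Part 1 follows because $\phi$ is Lipschitz on $[-1+\delta,1]$ and $a\le\ln n$. Part 2 follows from convexity, which gives
$$\phi(x)\ge\phi(\alpha)-\frac{2(x-\alpha)}{(1+\alpha)^2}.$$
For part 3, a typical point has $|x|\le2\delta$, so $\phi(x)\ge1-4\delta$. ∎

The next lemma charges reverse steps to forward steps. It is the source of the exponent $\rho$.

**Lemma A.2.** Every call of Algorithm 1 has $D\ge0$ and $w\le W$.

*Proof.* The rule for short steps ensures $D\ge0$. We claim that every step that is not short satisfies
$$\phi(\alpha)+(1-\rho)\Delta\le\rho+O(\delta).\tag{2}$$

In a forward step, $\alpha=(1-\delta)(1-u_0/s)\ge1-1/c^2-O(\delta)$ and $\lambda\le1/c^2+O(\delta)$. Hence $\phi(\alpha)\le\rho_0+O(\delta)$ and $\Delta\le\vartheta+O(\delta)$, where
$$\rho_0=\frac1{2c^2-1},\qquad\vartheta=\frac{c^2}{(2c^2-1)^2}.$$
Since $\rho=(\rho_0+\vartheta)/(1+\vartheta)$, we have $\rho_0+(1-\rho)\vartheta=\rho$. This proves (2).

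In a reverse step that is not short, put $y=1/(1+\alpha)\in[1/2,1+O(\delta)]$. Up to $O(\delta)$, the left side of (2) equals
$$2y-1-(1-\rho)y^2=\rho-(1-y)^2-\rho(1-y^2)\le\rho+O(\delta).$$

In a short step the left side of (2) is at most $2$. After such a step $D=0$ and $s$ is unchanged, so the path takes no further hash step before it uses a cluster edge. A path therefore has at most $H+1\le\delta K$ short steps.

Summing along a path gives
$$\sum\phi(\alpha)+(1-\rho)D\le K(\rho+O(\delta)).$$
Since $D\ge0$, we conclude that $w\le\theta^Kn^{\rho+O(\delta)}\le W$ for large $C_0$. ∎

We can now show that target points are found and that typical points are rarely repeated.

**Lemma A.3.** Fix a run and a point $p$ in a listed part.

1. If $|u-u_0|\le1/\ln n$, then $p$ lies in a marked core with probability $\Omega(1/W)$.
2. The probability that $p$ is a typical point of a marked stop core is $O(1/W)$. If this happens, then $p\in B(q,c)$.

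Moreover, $p$ lies in at most one marked core of the run.

*Proof.* The core and the cluster children partition a node, and the run enters at most one hash child. So the visited nodes containing $p$ form a path. The path ends either at a hash step that loses $p$, or at a core that is marked with probability $w/W$.

Follow $w$ along this path, setting it to $0$ if $p$ is lost. Cluster edges leave it unchanged. By Lemma A.1(1), a hash step multiplies it by $\Omega(1)$ in conditional expectation. There are at most $K=O(1)$ such steps, so its final expectation is $\Omega(1)$. This proves part 1.

For part 2, follow $we^{-2aD(u_0-u)}$ in the same way. By Lemma A.1(2), its final expectation is $O(1)$.

Suppose the path ends at a stop where $p$ is typical. Then (1) gives $|u-s|\le3\delta$. The stopping rule gives $s\le c^2-3\delta$, so $u\le c^2$. It also gives either $D=0$ or $s\ge u_0+3\delta$, and the latter implies $u\ge u_0$. In both cases $D(u_0-u)\le0$, so the quantity we follow is at least $w$. Thus the expectation of $w$ restricted to this event is $O(1)$. ∎

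**Lemma A.4.** A run takes time $dn^{O(\delta)}$. Ignoring hash descendants of unbalanced cores, the level-$K$ cores that it visits have expected total size $O(n^{4\delta})$.

*Proof.* A run starts from $\tilde O(n^{3\delta})$ roots. A visited node is reached by at most $K$ hash edges, each with one choice, and at most $H$ cluster edges, each with $\tilde O(e^a)$ choices. Since $e^{aH}\le n^\delta$, the run visits $\tilde O(n^{4\delta})$ nodes. Each costs $O(dT)=\tilde O(dn^\delta)$.

Let $M_j$ be the total size of the visited cores of level $j$, so that $M_0\le n$. The visited cores of level $j+1$ partition the hash children entered from level $j$. Balance and Lemma A.1(3) give
$$\mathbb E M_{j+1}\le\big(e^{-a}+O(e^{-a(1-4\delta)})\big)\,\mathbb E M_j .$$
Since $e^{aK}=n$, the claim follows. ∎

**Proof of Theorem 2.3.** *Space.* A point passes $T\pi_0\le2$ filters of a node in expectation, so it lies in $O(1)$ nodes of a forest in expectation. The expected space and preprocessing time are therefore $\tilde O(Ldne^a)=dn^{1+\rho+O(\delta)}$. By Lemma 2.2, all cores are balanced with probability $1-o(1)$.

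*Correctness.* A point of $B(q,1)$ has $u$ within $1/\ln n$ of some $u_0$. The $L$ runs for this $u_0$ are independent. By Lemma A.3(1), for large $C_1$ they all miss the point with probability at most $n^{-2}$. A union bound proves item 1.

*Time.* By Lemma A.4 and Markov's inequality, the runs and the leaf cores take time $dn^{\rho+O(\delta)}$ with probability at least $0.995-o(1)$.

It remains to bound the scan of the stop cores. Apply Lemma A.3(2) and a Chernoff bound for each of the $O(\log n)$ values of $u_0$. With probability $1-o(1)$, every point is typical in only $O(\log^2n)$ marked stop cores. Every typical entry lies in $B(q,c)$. So while at most $k$ points have been output, only $O(k\log^2n)$ typical entries can have been scanned.

At least three quarters of each core is typical, and cores are stored in random order. With probability $1-o(1)$, in every marked stop core each prefix of length $i$ has at least $i/2-O(\log n)$ typical entries. At any time only one core is partly scanned. Hence the total number of scanned entries is $O(k\log^2n)$.

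Taking $\delta$ small in terms of $c$ and $\varepsilon$ completes the proof. ∎

**Proof of Corollary 2.4.** For part 1, stop after $kM$ outputs, which must contain $k$ colors. If the query finishes earlier, it has output all of $P\cap B(q,r)$.

For part 2, note that $\sigma\le2r$. Let $P'$ be a maximal $\iota\sigma$-separated subset of $P$, where $\iota<1/2$. The $k$ given points are within $\iota\sigma$ of $k$ distinct points of $P'$, and these lie in $B(q,(1+2\iota)r)$. Apply Theorem 2.3 to $P'$ with radius $(1+2\iota)r$, factor $c/(1+2\iota)$ and slack $\varepsilon/2$. Since $\rho$ is continuous in $c$, a small constant $\iota$ suffices.

For part 3, store each core in consecutive blocks. The scan reads $O(n^{\rho+\varepsilon}+k\log^2n)$ entries, which form prefixes of $O(n^{\rho+\varepsilon})$ cores. ∎

## B Missing Proofs in Section 3

**Parameters.** Fix an absolute constant $\zeta\in(0,1/100]$ such that $\sum_{j\le\zeta m}\binom mj\le e^{m/1000}$ for all $m$. Let $z$ be the largest multiple of $200$ with $(1+\eta)^2\le1+\zeta/\sqrt{2z}$. Thus $z=\Theta(\eta^{-2})$ is a large constant. Let $m\to\infty$, and set
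$$b=z^2,\qquad\ell=z/200,\qquad g=\lfloor e^{m/100}\rfloor,\qquad\xi=e^{-m\ell/100}.$$
Let $N=\lfloor b^{-m}\xi^{-1/(C+2)}\rfloor$, $n=Nb^m$ and $\gamma=100(C+2)/z$. Then
$$\ln n=\Theta(mz),\qquad e^m\le n,\qquad \xi\le n^{-C-2},\qquad n^\gamma\le e^{m/200}\le g .$$

Fix a code of $n^3$ words in $[z]^{[m]\times[b]}$ in which any two words agree in at most $2mb/z$ positions. A random code works, since each pair fails with probability at most $e^{-mb/(3z)}<n^{-6}$.

**The instance.** The elements of $[m]\times[b]\times[z]$ are called *cells*, and they index the coordinates. A codeword $y$ occupies the cells $(i,j,y_{ij})$. Those with first coordinate $i$ form its $i$-th *row*.

A dataset uses $N$ codewords as its colors. Color $y$ has $b^m$ points. Each is obtained by choosing one cell from every row of $y$ and dividing the indicator vector of these cells by $\sqrt m$. Points of different colors may coincide. If desired, they can be separated by tiny offsets of equal length in two extra coordinates.

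Let $Q$ contain each cell independently with probability $1/b$. If $|Q|\le2mz$, the query $q$ is $\mathbf 1_Q/\sqrt{2mz}$, padded to unit length in a new coordinate. Otherwise no query is made.

A point with $h$ of its cells in $Q$ is at squared distance $2-2h/(m\sqrt{2z})$ from $q$. Put $r^2=2-2/\sqrt{2z}$. A point with $h=m$ is at distance $r$. By the choice of $z$, a point with $h<(1-\zeta)m$ is farther than $(1+\eta)r$.

Let $X_i(y)$ count the cells of $Q$ in row $i$ of $y$. For fixed $y$, these are independent $\mathrm{Bin}(b,1/b)$ variables. Call $y$

- *near* if every $X_i(y)\ge1$;
- *admissible* if at most $\zeta m$ of the $X_i(y)$ are $0$;
- *light* if at least $m/2$ of the $X_i(y)$ equal $1$.

Near colors meet $B(q,r)$, and only admissible colors meet $B(q,(1+\eta)r)$.

Let $\nu=\Pr[X_i\ge1]\in[0.63,0.64]$, let $\mu=N\nu^m$, and let $k=\lceil\mu/2\rceil$. Then
$$k\ge n(\nu/b)^m/2\ge n^{1-\kappa}\quad\text{with}\quad\kappa=O(\log z/z).$$

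We first show that answers often consist largely of light colors.

**Lemma B.1.** For every dataset there is an event $\mathcal E$ of probability at least $e^{-m/1000}$ on which the query is made, at least $k$ colors are near, and every valid answer contains at least $k/2$ light colors.

*Proof.* Let $U$ count the near colors, so that $\mathbb EU=\mu$. If two codewords share $s_i$ cells in row $i$, then both rows meet $Q$ with probability at most $\nu^2+s_i/b$. Since $\sum_is_i/b\le2m/z$, both words are near with probability at most $\nu^{2m}e^{6m/z}$. Hence $\mathbb EU^2\le2\mu^2e^{6m/z}$, and the Paley–Zygmund inequality gives
$$\Pr[U\ge k]\ge e^{-6m/z}/8 .$$

Since $1-\nu\le\nu$, a word is admissible with probability at most $\nu^me^{m/1000}$. Condition on its set of zero rows, of size at most $\zeta m$. Each other row independently has $X_i=1$ with probability at least $0.57$, so the expected number of such rows is at least $0.56m$. By Hoeffding's inequality, the word fails to be light with probability at most $e^{-0.0072m}$.

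The expected number of admissible colors that are not light is therefore at most $\mu e^{-m/200}$. This number exceeds $k/2$ with probability at most $4e^{-m/200}$. Also $\Pr[|Q|>2mz]\le e^{-mz/3}$. For $z\ge10^4$ and large $m$, subtracting these two probabilities from $e^{-6m/z}/8$ leaves at least $e^{-m/1000}$. ∎

Next we show that light colors cannot be grouped in advance.

**Lemma B.2.** A fixed set of at most $g$ codewords contains $\ell$ or more light words with probability at most $\xi$.

*Proof.* Fix $\ell$ codewords, and condition on $Q$ at every cell shared by two of them. The counts $X_i(y)$ are now independent over both $i$ and $y$.

Let $s_i$ be the number of shared cells in row $i$ of one word $y$. Then $\sum_is_i/b\le2\ell m/z=m/100$. The number of unshared cells of this row in $Q$ is within total variation distance $s_i/b$ of $\mathrm{Bin}(b,1/b)$, whose atoms are at most $0.38$. So the conditional probability that $X_i(y)=1$ is at most $0.38+s_i/b$.

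These probabilities sum to at most $0.4m$. By Hoeffding's inequality, $y$ is light with conditional probability at most $e^{-m/50}$. All $\ell$ words are therefore light with probability at most $e^{-m\ell/50}$. A union bound over at most $g^\ell$ choices gives $\xi$. ∎

**Proof of Theorem 3.3.** *Indexing schemes.* Fix any dataset and any outcome of the scheme's coins. By Lemma B.2, some block holds $\ell$ light colors with probability at most $n^C\xi\le n^{-2}$. Conditioned on $\mathcal E$, this probability is at most $1/n$. For all other queries in $\mathcal E$, a valid answer needs at least $k/(2\ell)$ blocks. Averaging over the coins proves part 1.

*Search trees.* Fix the coins. A *description* $\sigma$ is a sequence of labels and turns starting at the root. There are $2^{O(\Lambda^2)}$ descriptions. Each determines the event $R_\sigma$ that the query follows it, independently of the dataset. Say that $\sigma$ *predicts* a codeword $y$ if
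$$\Pr[R_\sigma\text{ and }y\text{ is light}]>\frac\ell g\Pr[R_\sigma]+\xi .$$
By Lemma B.2, the left sides for any $g$ codewords sum to at most $\ell\Pr[R_\sigma]+g\xi$. So $\sigma$ predicts fewer than $g$ codewords.

Choose the $N$ colors uniformly from the code. A description predicts $J$ or more of them with probability at most $(gN/n^3)^J\le n^{-J}$. For some $J=O(\Lambda^2)$, with probability $1-o(1)$ every description predicts fewer than $J$ colors. By averaging, we can fix a dataset for which this holds with probability at least $0.9$ over the coins. Call such coins *good*.

Fix good coins. Give each node $v$ a list of the colors that $v$ does not predict and that are either predicted by a child of $v$ or stored at $v$. Each list has at most $2J$ colors.

Consider the color of a reached leaf. Unless the root predicts it, it is on the list of the deepest node of that path which does not predict it. Hence the expected number of light colors in reached leaves is at most
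$$J+2J\sum_v\Big(\frac\ell g\Pr[v\text{ is reached}]+\xi\Big)\le3J+\frac{2J\ell}{g}\,\mathbb E[\text{number of reached nodes}].$$

For each query in $\mathcal E$, the coins are good and the answer is valid with probability at least $0.89$. If $\mathcal T$ is the query time, averaging over the coins and applying Lemma B.1 gives
$$0.89\,e^{-m/1000}\,\frac k2\le3J+\frac{2J\ell}{g}\,\mathcal T .$$
Since $J=n^{o(1)}=e^{o(m)}$, we obtain $\mathcal T\ge ke^{m/200}\ge kn^\gamma$. ∎

## C Missing Proofs in Section 4

**Proof of Theorem 4.2(1).** We assume $k$ is even; the odd case differs only by rounding. Give all points distinct colors, and choose disjoint uniformly random sets $X,Y\subset P$ of size $k/2$. The query is at distance $1$ from every point of $X\cup Y$.

- If $c<3$, all other points are at distance $3$ from $q$, and all distances within $P$ equal $2$.
- If $c\ge3$, all other points are at distance $c+1$ from $q$, in the star metric centered at $q$.

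The only valid answer is $X\cup Y$. A call on $F$ returns the first point of $F\cap X$ if there is one, otherwise the first point of $F\cap Y$, and otherwise the first point of $F$. Fix the scheme's coins. Then $\mathcal F$ is independent of $X$ and $Y$.

Call $X$ *coverable* if at most $hk$ sets of $\mathcal F$, all disjoint from $X$, cover all but $10n/k$ points. We show that this is unlikely.

The expected number of sets meeting $X$ is at most $sk/2$, so it exceeds $5sk$ with probability at most $0.1$. Let $p_0$ be the probability that $X$ is coverable and meets at most $5sk$ sets.

Select each set of $\mathcal F$ independently with probability $x=h/(s+h)$, and let $V$ be the set of points left uncovered. For an $X$ counted by $p_0$, we select its cover and no set meeting $X$ with probability at least
$$x^{hk}(1-x)^{5sk}\ge\binom{s+h}{s}^{-6k}.$$
Here we used $\binom{s+h}{s}\ge\max\{x^{-h},(1-x)^{-s}\}$. When this happens, $X\subseteq V$ and $|V|\le10n/k$. For each fixed selection, that event has probability at most $(10/k)^{k/2}$ over $X$. Therefore
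$$p_0\le\Big(\frac{10}{k}\binom{s+h}{s}^{12}\Big)^{k/2}\le0.1 ,$$
and $X$ is coverable with probability at most $0.2$.

Now fix an $X$ that is not coverable. Calls that meet $X$ say nothing about $Y$. For every other call, reveal membership in $Y$ for all points of the called set, one new point at a time. At least $10n/k-k/2\ge9n/k$ points of $P\setminus X$ remain unrevealed. Reveal those last.

Each next point is determined by the earlier answers, so the positions of $Y$ in this order form a uniformly random subset. Success requires that none of the last $9n/k$ positions belongs to $Y$. This has probability at most $(1-9/k)^{k/2}<0.1$. The total success probability is below $1/2$. ∎

**Proof of Theorem 4.2(2).** Let $m=\min\{s,h\}$, let $\nu=\max\{s,h\}/m$, and let $b=1+\lceil\sqrt\nu\rceil$. Since
$$k\le\binom{s+h}{s}\le(e(1+\nu))^m,$$
a complete $b$-ary tree of depth $O(m)$ has at least $100k^2$ leaves. Assign each color to an independent uniform leaf. With probability at least $0.99$, the $k$ optimal colors receive different leaves.

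If $s\le h$, create one bucket per subtree. The space overhead is $O(s)$. A bucket with one leaf removed is a disjoint union of $O(mb)=O(h)$ buckets.

If $s>h$, create a bucket for the root and for each interval of consecutive sibling subtrees. The space overhead is $O(mb^2)=O(s)$. A bucket with one leaf removed is a disjoint union of $O(m)=O(h)$ buckets.

In both cases, apply the priority queue search of [CNX+26] to the leaves. Maintain buckets that partition the unused leaves, starting with the root. In each of $k$ rounds, output the closest point returned by a current bucket, remove its leaf from that bucket, and make calls on the nonempty pieces.

In every round, some unused leaf holds an optimal color, so the output point is within distance $cr$. Different leaves hold different colors, and the total number of calls is $O(hk)$. ∎
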